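# One random edge order suffices: a short proof of almost-linear-time approximation for directed connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quanrud showed that (1+ε)-minimum edge and vertex cuts of a weighted digraph can be found with O(log⁴n/ε) and O(log⁵n/ε) maximum flows, respectively. We give a short, self-contained proof of both results and save a factor of log n in each. The algorithm numbers the edges at random and recursively halves the range of numbers, minimizing one explicit function in each call. The analysis of the recursion consists of a harmonic sum, one submodular inequality and one probability estimate.

## 1. Introduction

Let $G=(V,E)$ be a digraph with $n$ vertices, $m$ edges and arbitrary positive weights $c$ on its edges or on its vertices. Loops are deleted and parallel edges are merged.

- An *edge cut* is the set of edges from $R$ to $S$, where $V=S\sqcup R$ and $S,R\ne\emptyset$.
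- A *vertex cut* is a set $X$ such that $V=S\sqcup X\sqcup R$, where $S,R\neq\emptyset$ and no edge goes from $R$ to $S$.

The *global* problem asks for a cut of minimum weight. The *rooted* problem also requires $R$ to contain a given vertex $r$. We assume that a cut of the required kind exists. We also assume $m\ge n-1$, since otherwise a graph search finds a cut of weight 0.

A *flow* means one maximum-flow/minimum-cut computation on a network with $O(m)$ arcs and polynomially bounded integer capacities. "With high probability" means with probability at least $1-n^{-C}$, for any fixed $C$.

**Theorem 1.** *Let $0<\varepsilon\le1$. With high probability, a cut of weight at most $1+\varepsilon$ times the minimum can be found using*

*(a) $O(\log^3 n/\varepsilon)$ flows, for rooted edge cuts, global edge cuts and rooted vertex cuts;*

*(b) $O(\log^4 n/\varepsilon)$ flows, for global vertex cuts.*

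*The remaining work is $O(m)$ times these bounds.*

A flow takes $m^{1+o(1)}$ time [CKL+], so the total time is $m^{1+o(1)}/\varepsilon$.

### Previous work

Quanrud [Q] proved Theorem 1 with $O(\log^4n/\varepsilon)$ flows in (a) and $O(\log^5n/\varepsilon)$ flows in (b). Independently, Mosenzon [M] obtained time $m^{1+o(1)}/\varepsilon$ for polynomially bounded weights, extending a framework of Chuzhoy, Mosenzon and Trabelsi [CMT].

Fleischmann, Li, Saranurak and Wang [FLSW] later found an *exact* almost-linear-time algorithm for edge cuts with polynomially bounded integer weights. In that setting their result is stronger than an approximation scheme, but their proof needs more machinery. It uses Edmonds' arborescence packing theorem, heavy-light decomposition with segment trees, randomized flow rounding, Tarjan's algorithm for two disjoint arborescences, and the cut-recovery theorem of Cen et al. [CLN+]. It does not treat vertex cuts.

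### What is new

The earlier approximation schemes sample terminals at a rate tuned to a guess of the volume of the optimal set $S$. In [Q], a penalty on volume is tuned to the same guess.

Our new idea is to **order the edges at random and let the edge in position $i$ charge price $i$ per unit of volume**. A set of volume $\mu$ typically owns an edge in a position below $m/\mu$. It then pays less than $m$, whatever $\mu$ is. So a single recursion handles all volumes at once and has a purely additive error.

| In [Q] | Here |
|---|---|
| Guess the volume; for each guess, precondition the graph, sample terminals and split them into groups | One random numbering |
| An intermediate rooted Steiner problem, with an uncrossing lemma proved by pushing back a preflow | Inequality (2) |
| Binary search for the optimum to within $1+\varepsilon$ | Rescale by the best cut so far, in the loop that already amplifies the success probability |
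| A second analysis for rooted vertex cuts | The same proof covers both |

Penalizing volume and recursing into the sink side of a cut are ideas we inherit from [Q]; see also [CMT, M]. Inequality (2) is Topkis's monotonicity argument [T]. That the least random rank in a set reflects the set's size is familiar from Cohen's work [C]. The root sampling in Section 5 is a variant of arguments in [HRG, FJMY, Q, M]. We use no lemma from these papers.

## 2. One problem for edges and vertices

An *instance* consists of a nonempty set $U\subsetneq V$ and a partition of the edges into *bundles*. The edges of a bundle $z$ share a tail, and $z$ has a weight $c(z)>0$. For $S\subseteq U$, let $f(S)$ be the total weight of the bundles that contain an edge from $V\setminus S$ to $S$. We want to approximate
$$\mathrm{opt}=\min\{f(S):\emptyset\ne S\subseteq U\}.$$

Both rooted problems have this form. Below, $N^+$ and $N^-$ denote out- and in-neighbourhoods.

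- For edge cuts, take $U=V\setminus\{r\}$ and let each edge be its own bundle.
- For vertex cuts, take $U=V\setminus(\{r\}\cup N^+(r))$ and let the edges leaving each vertex $x$ form a bundle of weight $c(x)$.

Clearly $f\ge0$ and $f(\emptyset)=0$. The function $f$ is also submodular:
$$f(A\cap B)+f(A\cup B)\le f(A)+f(B).$$
Indeed, a bundle with tail $x$ and head set $H$ contributes its weight times $\mathbf 1[S\text{ meets }H\cup\{x\}]-\mathbf 1[x\in S]$. This is a submodular function minus an additive one.

Let $E(S)$ be the set of all edges whose head is in $S$, and call $|E(S)|$ the *volume* of $S$. Only the edges in $E(U)$ matter, so we ignore the rest. The *size* of the instance is $M=|E(U)|\le m$. We assume that every vertex of $U$ has an incoming edge, since a vertex without one is a solution of weight 0.

## 3. The recursion

Fix an integer $K\ge \mathrm{opt}+M$. Number the edges $0,\dots,M-1$ uniformly at random, and identify each edge with its number. For an interval $I$ of nonnegative integers, define
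$$F_I(S)=f(S)+(\min I)\,|E(S)|-K\,|E(S)\cap I|. \tag{1}$$
The last two terms are additive in $S$, so $F_I$ is submodular. Also $F_I(\emptyset)=0$.

Let $d=\lceil\log_2M\rceil$ and call Search$(U,\{0,\dots,2^d-1\})$.

> **Search**$(W,I)$
>
> 1. Let $B_I$ be any minimizer of $F_I$ among the subsets of $W$.
> 2. If $|I|>1$, call Search$(B_I,J)$ for each of the two halves $J$ of $I$.

At a leaf $I=\{i\}$ we write $F_i$ and $B_i$.

**Lemma 2.**

*(i) The sets $B_I$ have total volume at most $K(d+1)^2$.*

*(ii) With probability at least $1/2$, some $B_i$ is nonempty and satisfies $f(B_i)<\mathrm{opt}+M$.*

*Proof.* (i) The intervals on one level of the recursion have the form $I=\{j\ell,\dots,(j+1)\ell-1\}$, for a common length $\ell$ and distinct $j<2^d$. From $F_I(B_I)\le F_I(\emptyset)=0$ and $f\ge0$ we get
$$j\ell\,|E(B_I)|\le K\ell .$$
So $B_I$ has volume at most $K/j$ when $j\ge1$. When $j=0$ it has volume at most $M\le K$. Each of the $d+1$ levels therefore has total volume at most
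$$K+\sum_{1\le j<2^d}K/j\le K(d+1).$$

(ii) We first show that each $B_i$ minimizes $F_i$ among *all* subsets of $U$. Consider a call Search$(W,I)$ with $i\in I$, and write $B=B_I$. The difference
$$F_i(S)-F_I(S)=(i-\min I)\,|E(S)|+K\,|E(S)\cap (I\setminus\{i\})|$$
is nondecreasing in $S$. Using this, then submodularity, then the choice of $B$, we get for every $S\subseteq W$
$$F_i(S\cap B)-F_i(S)\ \le\ F_I(S\cap B)-F_I(S)\ \le\ F_I(B)-F_I(S\cup B)\ \le\ 0. \tag{2}$$
So passing from subsets of $W$ to subsets of $B$ does not change the minimum of $F_i$. Applying this at each call on the way to leaf $i$ proves the claim.

Now fix an optimal set $S^*$, of volume $\mu\ge1$, and let $i$ be the smallest number in $E(S^*)$. The event $i\ge M/\mu$ means that the first $\lceil M/\mu\rceil$ edges all miss $E(S^*)$. It has probability at most $(1-\mu/M)^{M/\mu}\le1/e$. Outside this event,
$$f(B_i)-K\ \le\ F_i(B_i)\ \le\ F_i(S^*)\ =\ \mathrm{opt}+i\mu-K\ <\ \mathrm{opt}+M-K\ \le\ 0 .$$
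Thus $f(B_i)<\mathrm{opt}+M$, and $B_i\neq\emptyset$ because $F_i(B_i)<0$. ∎

### Step 1 is a minimum-cut computation

Build a network with a source $s$, a sink $t$, the vertices of $W$, and one node for each bundle that meets $E(W)$. All vertices outside $W$ are identified with $s$. Add the following arcs.

- For each such bundle $z$, add an arc of capacity $c(z)$ from its tail to $z$.
- For each edge $e\in E(W)$, with bundle $z$ and head $v$, add an arc $z\to v$ of infinite capacity and an arc $s\to v$ of capacity $\min I$. If $e\in I$, also add an arc $v\to t$ of capacity $K$.

Consider the $s$–$t$ cuts whose sink side meets $W$ in a given set $S$. A bundle with a head in $S$ must be on the sink side, where it costs $c(z)$ exactly when its tail is outside $S$. Every other bundle costs nothing on the source side. So the cheapest such cut has capacity
$$f(S)+(\min I)|E(S)|+K|E(W\setminus S)\cap I|\ =\ F_I(S)+K|E(W)\cap I| .$$
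The last term does not depend on $S$, so a minimum cut gives $B_I$. The choice $S=\emptyset$ costs at most $KM$, so all capacities may be capped at $KM+1$.

The network has at most $4|E(W)|$ arcs and is built in linear time from the in-edge lists of $W$. Each $B_I$ serves as $W$ at most twice. By Lemma 2(i), all the networks together have $O(K\log^2n)$ arcs. They come in $d+1$ *batches*, one per level, and no network depends on another in the same batch.

## 4. From additive to relative error

**Lemma 3.** *For an instance of size $M$, a nonempty $S\subseteq U$ with $f(S)\le(1+\varepsilon)\,\mathrm{opt}$ can be found with high probability using $O(\log^2n)$ batches of minimum-cut computations. Each network has at most $4M$ arcs and integer capacities $O(M^2/\varepsilon)$. The total number of arcs and the remaining work are both $O(M\log^3n/\varepsilon)$.*

*Proof.* We start with a crude solution. Insert the bundles in order of decreasing weight until all of $U$ is reachable from $V\setminus U$. This takes $O(M\log n)$ time. If it never happens, the unreachable set has $f=0$ and we are done.

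Otherwise, let $\beta$ be the weight of the last bundle inserted. Every nonempty $S\subseteq U$ is entered by an inserted bundle, so $\mathrm{opt}\ge\beta$. The set that was unreachable just before the last insertion has $f\le M\beta\le M\cdot\mathrm{opt}$. This is our starting solution.

Set $K=\lceil10M/\varepsilon\rceil$ and repeat the following round $O(\log n)$ times.

> Let $\lambda$ be the weight of the best solution so far, and put $u=\varepsilon\lambda/(8M)$. Run the recursion with a fresh numbering and the integer weights $c'(z)=\lceil c(z)/u\rceil$. Among the old solution and the nonempty sets $B_i$, keep one with the least $f$.

Let $f'$ and $\mathrm{opt}'$ refer to the weights $c'$. There are at most $M$ bundles, so $f\le uf'\le f+uM$. In particular, $\mathrm{opt}'+M\le\lambda/u+2M\le K$, and Lemma 2 applies. With probability at least $1/2$, regardless of earlier rounds, the round therefore *succeeds* in finding a nonempty $B_i$ with
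$$f(B_i)\ <\ u(\mathrm{opt}'+M)\ \le\ \mathrm{opt}+2uM\ =\ \mathrm{opt}+\varepsilon\lambda/4 .$$

If $\lambda>4\,\mathrm{opt}$, a success at least halves $\lambda$. If $\lambda\le4\,\mathrm{opt}$, a success gives weight at most $(1+\varepsilon)\,\mathrm{opt}$. So $d+1$ successes suffice, and by a Chernoff bound they occur within $O(\log n)$ rounds with high probability. The cost of each round was bounded in Section 3. ∎

## 5. Proof of Theorem 1

Networks in one batch can be solved together by identifying their sources and identifying their sinks. A minimum cut of the union restricts to a minimum cut of each network. Pack each batch greedily into unions of at most $8m$ arcs. Then $b$ batches with $A$ arcs in total cost $O(b+A/m)$ flows.

**Part (a).** Lemma 3 gives both rooted cases. For a global edge cut, fix any $r$ and solve the rooted problem in $G$ and in its reverse. Reversal exchanges the roles of $S$ and $R$, so one of the two rooted optima is the global optimum.

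**Part (b).** Each set $N^-(v)$ or $N^+(v)$ is a vertex cut unless it equals $V\setminus\{v\}$. At least one of these sets is a cut, because $G$ is not complete. Let $\delta$ be the least weight of such a cut, and put $\Delta=c(V)-\delta>0$.

Let $\gamma$ be a large constant times $\ln n$. Sample each vertex $r$ independently with probability $\min\{1,\gamma\,c(r)/\Delta\}$. For each sampled $r$, apply Lemma 3 to the rooted problem in $G$ and in its reverse, skipping instances with $U=\emptyset$. Return the lightest cut found.

*Correctness.* An optimal partition $(S,X,R)$ has $c(X)\le\delta$, so $c(S\cup R)\ge\Delta$. Some $r\in S\cup R$ is therefore sampled with probability at least $1-e^{-\gamma}$. For this $r$, one of the two rooted optima equals $c(X)$.

*Cost.* Write $U_r$ for the set $U$ of root $r$ in $G$; the reverse graph is symmetric. A vertex $v$ lies in $U_r$ exactly when $r\notin N^-(v)\cup\{v\}$. If there is any such $r$, then $N^-(v)$ is a cut and weighs at least $\delta$. So these vertices $r$ weigh at most $\Delta$ in total, and at most $\gamma$ of them are sampled in expectation.

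By Chernoff and union bounds, with high probability every vertex lies in $O(\log n)$ of the sampled sets $U_r$. We abort otherwise. The instances then have total size $O(m\log n)$. Listing one $U_r$ takes time $O(n)=O(1+|N^+(r)|+|U_r|)$, and these times also sum to $O(m\log n)$.

Run all the instances side by side. By Lemma 3, this uses $O(\log^2n)$ batches with $O(m\log^4n/\varepsilon)$ arcs in total, which is $O(\log^4n/\varepsilon)$ flows.

**Capacities.** All capacities are $O(m^2/\varepsilon)$. This is polynomial in $n$ and $1/\varepsilon$, as in [Q], and polynomial in $n$ alone when $\varepsilon\ge n^{-3}$.

For $\varepsilon<n^{-3}$, note that the whole algorithm builds only $O(m\log^2n)$ networks. Standard bit scaling [G] solves each with $O(\log(1/\varepsilon))$ flows of capacity $O(m)$. Since $m\le\varepsilon^{-2/3}$, this is $O(\log^2n/\varepsilon)$ flows in all. ∎

The exact algorithms of [Q] for small connectivity also follow, with a factor $\log\kappa$ removed.

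**Corollary 4.** *Suppose the weights are integers and the minimum cut has weight $\kappa\ge1$. With high probability, an exact minimum cut can be found using $O(\kappa\log^3n)$ flows in case (a) and $O(\kappa\log^4n)$ flows in case (b).*

*Proof.* Apply Theorem 1 with $\varepsilon=1$ to get a cut of weight $k\in[\kappa,2\kappa]$. Apply it again with $\varepsilon=1/(k+1)$. The resulting cut has integer weight less than $\kappa+1$. ∎
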